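\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\env}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[A Tur\'an--Nazarov inequality for polynomial exponents]{A Tur\'an--Nazarov inequality for exponential sums\\ with polynomial exponents}
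\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithm in the exponent, how much a sum of $n$ exponentials of polynomials of bounded degree can cancel. Outside a proportion $\delta$ of any interval, the sum is at least $(\delta/n)^{Cn^2}$ times a majorant built from the moduli of its terms. The constant $C$ depends only on the degree. This extends the Tur\'an--Nazarov inequality to polynomial phases, with no dependence on their size or spacing, and gives a nearly quadratic estimate for the number of zeros in a disc. Poisson summation shows that cancellation of order $e^{-cn^2}$ occurs as soon as the degree is two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{exponential sum of degree $d$ and length $n$} is a function
\[
f(z)=\sum_{j=1}^n c_je^{P_j(z)},
\]
where $c_j\in\CC$ and the $P_j\in\CC[z]$ have degree at most $d$. Degree one gives the classical exponential polynomials. Degree two gives superpositions of Gaussians and linear chirps. Restricting a trigonometric polynomial in several variables to a polynomial curve gives sums of any degree. The basic question about such a sum is how far its terms can cancel on a large set.

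\begin{example}\label{ex:theta}
For $N\geq1$, consider the sum of degree two and length $4N+2$ given by
\[
f_N(z)=\sum_{|k|\leq N}e^{-\pi k^2}\left(e^{2\pi \ii kz}-e^{2\pi kz-\pi z^2}\right).
\]
Its exponents are far apart, and one of its terms is the constant $1$. Nevertheless, $|f_5|<10^{-34}$ on all of $[-1,1]$. We explain this in Section~\ref{sec:examples}.
\end{example}

In degree one the question is answered by Tur\'an's lemma~\cite{Turan}, in the form proved by Nazarov~\cite{Nazarov}. If $f=\sum_{j=1}^n c_je^{\lambda_jz}$ and $E$ is a subset of positive measure of an interval $I$, then
\begin{equation}\label{eq:nazarov}
\sup_I|f|\leq e^{|I|\max_j|\operatorname{Re}\lambda_j|}\left(\frac{C|I|}{|E|}\right)^{n-1}\sup_E|f|.
\end{equation}
The frequencies $\operatorname{Im}\lambda_j$ do not appear on the right. This is what makes \eqref{eq:nazarov} useful, for instance in uncertainty principles~\cite{Jaming,Nazarov}. The inequality has been extended to several variables~\cite{BY,FM} and to discrete sets~\cite{FY}, and it recently received a new proof~\cite{Friedland}. These extensions all concern linear exponents.

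\medskip
For higher degree, the literature has concentrated on counting zeros. Tijdeman's estimate for degree one~\cite{Tijdeman} was extended to polynomial exponents by Voorhoeve, van der Poorten and Tijdeman~\cite{VP,VPT}. Applying Rolle's theorem along a chain of Wronskians gives bounds that are cubic in $n$; see~\cite{VP} and, for real zeros, \cite{BKLNZ,KPT}. A bound on complex zeros necessarily grows with the frequencies, and so do the Remez inequalities deduced from it. We know of no earlier analogue of \eqref{eq:nazarov} for $d\geq2$, with any dependence on $n$.

\medskip
In this paper we prove such an analogue in every degree. It follows from a pointwise estimate, whose dependence on $n$ we determine up to a logarithm. We write $\osc_K U:=\sup_{x,y\in K}|U(x)-U(y)|$.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there is a constant $C$ with the following property. Let $f=\sum_{j=1}^nc_je^{P_j}$ have degree $d$, and let $I\subseteq\RR$ be a compact interval. Then there are $b_1,\dots,b_n\geq0$ such that the function $\env:=\sum_jb_j|e^{P_j}|$ satisfies:
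\begin{enumerate}
\item $|f|\leq\env$ on $I$;
\item for every $0<\delta\leq1/2$, we have $|f|\geq(\delta/n)^{Cn^2}\env$ on $I$ outside a set of measure at most $\delta|I|$.
\end{enumerate}
If $\osc_I(P_j-P_k)\geq1$ for all $j\neq k$, then one can take $b_j=|c_j|$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For $d\geq2$ and $\delta=1/7$, the factor $(\delta/n)^{Cn^2}$ in Theorem~\ref{thm:main} cannot be replaced by $e^{-o(n^2)}$, even if $\osc_I(P_j-P_k)\geq1$ for all $j\neq k$.
\end{theorem}

So the worst cancellation is $\exp(-n^{2+o(1)})$ in every degree $d\geq2$. The extension of \eqref{eq:nazarov} holds in any number of variables.

\begin{corollary}\label{cor:remez}
Let $f=\sum_{j=1}^nc_je^{P_j}$, where the $P_j\in\CC[x_1,\dots,x_m]$ have degree at most $d$. Let $K\subseteq\RR^m$ be a convex body, let $E\subseteq K$ have positive measure, and put $H:=\max_j\osc_K\operatorname{Re}P_j$. Then
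\[
\sup_K|f|\leq e^{H}\left(\frac{2mn|K|}{|E|}\right)^{Cn^2}\sup_E|f|,
\]
where $C$ depends only on $d$.
\end{corollary}

For sums $\sum_j c_je^{\ii\varphi_j}$ with real polynomial phases $\varphi_j$ we have $H=0$, so the bound does not involve the phases at all. Along the way we also obtain a zero estimate.

\begin{theorem}\label{thm:zeros}
Let $f=\sum_{j=1}^nc_je^{P_j}$ be a nonzero sum of degree $d$ and let $D\subseteq\CC$ be a closed disc. Then the number of zeros of $f$ in $D$, counted with multiplicity, is at most
\[
C\Bigl(n^2\log(2n)+\max_{j,k}\osc_D(P_j-P_k)\Bigr),
\]
where $C$ depends only on $d$.
\end{theorem}

In degree one, terms are removed one at a time by operators with constant coefficients. In higher degree the corresponding operators have Wronskians in their denominators, and these are hard to estimate when exponents lie close together. We therefore group the exponents into clusters and use only a quotient of three Wronskians. This quotient has a product formula in which every factor pairs exponents from \emph{different} clusters. The result is the Separation Criterion: if a sum is small, then so is the subsum over any cluster. A single cluster is then treated by dilating it until it breaks up.

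\subsection*{Outline}
We fix notation in the Preliminaries. In Section~\ref{sec:separation} we prove the Separation Criterion. In Section~\ref{sec:growth} we use it to bound the growth of a sum on discs, and we prove Theorem~\ref{thm:zeros}. In Section~\ref{sec:real} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:remez}. In Section~\ref{sec:examples} we prove Theorem~\ref{thm:sharp} and say what remains open.

\section*{Preliminaries}

We fix $d\geq1$. The letter $C$ denotes positive constants that depend only on $d$ and may change from line to line. We write $D(x,r)$ for the closed disc with centre $x$ and radius $r$, and $M_r(f):=\max_{D(0,r)}|f|$. By Hadamard's three circles theorem, $\log M_r(f)$ is convex in $\log r$. Hence for fixed $K\geq1$, the ratio $M_{Kr}(f)/M_r(f)$ is nondecreasing in $r$.

\medskip
An \emph{exponent} is a polynomial $P=p_1z+\dots+p_dz^d$. For $r>0$ we put
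\[
\|P\|_r:=\sum_k|p_k|r^k,\qquad \|P\|:=\|P\|_1,\qquad \mu(P):=\max(1,\|P\|).
\]
Then $|P|\leq\|P\|_r$ on $D(0,r)$, and $\|P\|_r\leq r^d\|P\|$ for $r\geq1$. For a finite set $S$ of exponents, $V_S$ is the span of the linearly independent functions $e^P$ with $P\in S$. After absorbing constants and collecting terms, every nonzero sum of length $n$ has the form $f=\sum_{P\in S}c_Pe^P$ with $\#S\leq n$ and all $c_P\neq0$. For $B\subseteq S$ we write $f_B:=\sum_{P\in B}c_Pe^P$.

\medskip
Let $T\geq2n$. Join $P,Q\in S$ by an edge when $\|P-Q\|<1/T$. The connected components of this graph are the \emph{$T$-clusters} of $f$. We have $\|P-Q\|\leq n/T$ within a cluster and $\|P-Q\|\geq1/T$ between different clusters. In each cluster $B$ we pick an element $P_B$, and we set
\[
F_B:=e^{-P_B}f_B.
\]

We use two classical facts about a monic polynomial $p\in\CC[z]$ of degree $k$. For every $\varepsilon>0$, each of the inequalities
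\begin{equation}\label{eq:classical}
|p(x)|\geq\left(\frac{\varepsilon}{4e}\right)^k,\qquad\qquad \left|\frac{p'(x)}{p(x)}\right|\leq\frac{Ck}{\varepsilon}
\end{equation}
holds for all real $x$ outside a set of measure at most $\varepsilon$. The first is Cartan's lemma~\cite[Lecture~11]{Levin}. The second is the weak type estimate for logarithmic derivatives; see~\cite{MF} and~\cite[Section~7.2]{BE}.

\section{Separating a cluster}\label{sec:separation}

In this section we bound a subsum in terms of the whole sum. We annihilate the unwanted terms by a differential operator, and show that this operator has a controlled inverse on the remaining terms.

\subsection{A product formula}
Let $S$ be a finite set of exponents, and let $W_S$ be the Wronskian of the functions $e^P$ with $P\in S$. It is defined up to sign. Then
\[
w_S:=W_S\prod_{P\in S}e^{-P}
\]
is a nonzero polynomial of degree at most $d(\#S)^2$, where $w_\emptyset=1$. Let $L_S$ be the monic differential operator of order $\#S$ with kernel $V_S$. For $P\notin S$ we have
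\begin{equation}\label{eq:LS}
L_Se^P=\pm\frac{w_{S\cup\{P\}}}{w_S}\,e^P.
\end{equation}
This gives Frobenius' factorization
\begin{equation}\label{eq:frobenius}
L_{S\cup\{P\}}=(\partial-\rho_{S,P})L_S,\qquad\text{where}\qquad
\rho_{S,P}:=P'+\frac{w_{S\cup\{P\}}'}{w_{S\cup\{P\}}}-\frac{w_S'}{w_S}.
\end{equation}

For the rest of the section, $A=\{P_1,\dots,P_a\}$ and $B=\{Q_1,\dots,Q_b\}$ are disjoint ordered sets of exponents with $b\geq1$ and $a+b\leq n$. For $0\leq i\leq a$ and $0\leq j\leq b$, write
\[
S_{ij}:=\{P_1,\dots,P_i,Q_1,\dots,Q_j\},\qquad w_{ij}:=w_{S_{ij}},\qquad L_{ij}:=L_{S_{ij}}.
\]
Let $X$ be the set of all roots of all the $w_{ij}$, so that $\#X\leq4dn^4$. Finally, put
\[
\Delta:=\frac{w_{A\cup B}}{w_Aw_B},\qquad\qquad \Pi:=\prod_{i=1}^a\mu(P_i).
\]

\begin{lemma}\label{lem:product}
\leavevmode
\begin{enumerate}
\item We have $\Delta=\pm\prod_{i=1}^a\prod_{j=1}^bR_{ij}$, where
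\[
R_{ij}:=Q_j'-P_i'+\frac{w_{i-1,j}'}{w_{i-1,j}}-\frac{w_{i,j-1}'}{w_{i,j-1}}.
\]
\item The Wronskian of $L_Ae^{Q_1},\dots,L_Ae^{Q_b}$ equals $\pm\Delta W_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:frobenius} with $S=S_{i-1,j-1}$ and $P=P_i$ to the function $e^{Q_j}$. By \eqref{eq:LS}, this gives
\[
\pm\frac{w_{ij}\,w_{i-1,j-1}}{w_{i,j-1}\,w_{i-1,j}}=\rho_{S,Q_j}-\rho_{S,P_i}=R_{ij}.
\]
The product of the left-hand sides telescopes to $\pm w_{ab}/(w_{a0}w_{0b})$.

\medskip
(b) By \eqref{eq:frobenius}, the operator $L_{ak}$ is $L_A$ followed by a monic operator of order $k$. So row operations turn the Wronskian matrix into $(L_{a,k-1}e^{Q_j})_{k,j=1}^b$. This matrix is triangular, with diagonal entries $\pm e^{Q_j}w_{aj}/w_{a,j-1}$. Their product is $\pm\Delta W_B$.
\end{proof}

\subsection{A lower bound for the determinant}

\begin{definition}
Let $T\geq2n$.
\begin{enumerate}
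\item The pair $(A,B)$ is \emph{$T$-separated} if $\|Q\|\leq1$ for all $Q\in B$, and $\|P-Q\|\geq1/T$ for all $P\in A$ and $Q\in B$.
\item A point $x\in D(0,1)$ is \emph{$T$-regular} if $\dist(x,X)\geq1/T$.
\end{enumerate}
\end{definition}

Both properties persist when $T$ increases. The exponents in $A$ may be arbitrarily large, and two exponents in the same set may be arbitrarily close.

\begin{lemma}\label{lem:det}
If $(A,B)$ is $T$-separated and $x$ is $T$-regular, then $|\Delta(x)|\geq T^{-Cn^2}\Pi^b$.
\end{lemma}

\begin{proof}
We first estimate $\Delta$ at a distant point $y$. Distinguishing the cases $\|P_i\|\geq2$ and $\|P_i\|<2$, we see that
\[
\|Q_j-P_i\|\geq\frac{\mu(P_i)}{2T}.
\]
Let $Y$ consist of $X$ and the roots of all the polynomials $Q_j'-P_i'$. Then $\#Y\leq m:=5dn^4$. Put $\ell:=8dn^2T(5m)^d$. Each point of $Y$ is at distance less than $\ell$ from at most one of the points $0,3\ell,\dots,3m\ell$. So one of them, say $y$, satisfies $\dist(y,Y)\geq\ell$.

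For $z\in Y$ we have
\[
\frac{1+|z|}{|y-z|}\leq1+\frac{1+|y|}{\ell}\leq5m.
\]
Write $Q_j'-P_i'=\gamma\prod_k(z-z_k)$. Then
\[
\|Q_j-P_i\|\leq|\gamma|\prod_k(1+|z_k|)\leq(5m)^d\,|Q_j'(y)-P_i'(y)|.
\]
The two logarithmic derivatives in $R_{ij}(y)$ contribute at most $2dn^2/\ell=1/(4T(5m)^d)$ in total. Hence
\[
|R_{ij}(y)|\geq\frac{\mu(P_i)}{4T(5m)^d}\geq T^{-C}\mu(P_i),
\]
and Lemma~\ref{lem:product}(a) gives $|\Delta(y)|\geq T^{-Cn^2}\Pi^b$.

The rational function $\Delta$ has at most $3dn^2$ zeros and poles, counted with multiplicity. Each of them is a point $z\in X$, so $|x-z|\geq1/T$ and $|y-z|\geq1$. Since $|x-y|\leq T^C$, the ratio $|x-z|/|y-z|$ lies between $T^{-C}$ and $T^C$. Therefore $|\Delta(x)|\geq T^{-Cn^2}|\Delta(y)|$.
\end{proof}

\subsection{The Separation Criterion}
Let $x$ be $T$-regular. On the disc $D(x,1/(2T))$ we have $|w_{ij}'/w_{ij}|\leq2dn^2T$ for all $i,j$, and $|P'|\leq d2^d\|P\|$ for every exponent $P$. So on this disc,
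\begin{equation}\label{eq:rho}
|\rho_{S_{i-1,0},P_i}|\leq T^C\mu(P_i)\qquad\text{and}\qquad|\rho_{S_{0,j-1},Q_j}|\leq T^C\mu(Q_j).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $x$ be $T$-regular, let $0<r\leq1/(2T)$, and let $h$ be entire. Then
\[
\max_{D(x,r/2)}|L_Ah|\leq(T^C/r)^n\,\Pi\,\max_{D(x,r)}|h|.
\]
\end{lemma}

\begin{proof}
Apply the $a$ factors of $L_A$ from \eqref{eq:frobenius} one after the other, shrinking the radius by $r/(2n)$ each time. By Cauchy's estimate and \eqref{eq:rho}, the $i$th factor multiplies the maximum by at most $2n/r+T^C\mu(P_i)$.
\end{proof}

\begin{proposition}[Separation Criterion]\label{prop:separation}
Suppose that $(A,B)$ is $T$-separated and that $x$ is $T$-regular. Then every $f\in V_{A\cup B}$ satisfies
\[
|f_B(x)|\leq T^{Cn^2}\,\Pi^{-1}\max_{D(x,1/(4T))}|L_Af|.
\]
\end{proposition}

\begin{proof}
For $h\in V_B$, put $h_j:=L_{0j}h$ and $J(h):=(h_0(x),\dots,h_{b-1}(x))$. This vector is obtained from $(h(x),\dots,h^{(b-1)}(x))$ by a unitriangular matrix. Since $W_B(x)\neq0$, the map $J\colon V_B\to\CC^b$ is an isomorphism. Define a $b\times b$ matrix $\mathbf M$ by
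\[
\mathbf M\,J(h)=\bigl((L_Ah)^{(k)}(x)\bigr)_{k=0}^{b-1}\qquad(h\in V_B).
\]
Lemma~\ref{lem:product}(b) shows that $\det\mathbf M=\pm\Delta(x)$.

Next we bound the entries of $\mathbf M$. By \eqref{eq:frobenius}, we have
\[
h_{j-1}'=\rho_{S_{0,j-1},Q_j}h_{j-1}+h_j\quad(1\leq j\leq b),\qquad h_b=0.
\]
By \eqref{eq:rho}, the matrix of this linear system has norm at most $T^C$ on $D(x,1/(2T))$. So for a suitable radius $r=T^{-C}\leq1/(2T)$, Gr\"onwall's inequality gives $|h|\leq e\|J(h)\|_\infty$ on $D(x,r)$. By Lemma~\ref{lem:upper} and Cauchy's estimate, every entry of $\mathbf M$ has modulus at most $T^{Cn}\Pi$.

By Cramer's rule and Lemma~\ref{lem:det}, every entry of $\mathbf M^{-1}$ has modulus at most
\[
\frac{(b-1)!\,(T^{Cn}\Pi)^{b-1}}{T^{-Cn^2}\Pi^b}\leq T^{Cn^2}\Pi^{-1}.
\]
Now take $h=f_B$, so that $L_Ah=L_Af$. The first coordinate of $J(h)$ is $f_B(x)$. By Cauchy's estimate, the coordinates of $\mathbf MJ(h)$ are at most $T^{Cn}\max_{D(x,1/(4T))}|L_Af|$ in modulus.
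\end{proof}

\begin{corollary}\label{cor:cluster}
Let $f$ have length at most $n$, let $T\geq2n$, and let $B$ be a $T$-cluster of $f$. Then
\[
M_{1/2}(F_B)\leq T^{Cn^2}M_2(e^{-P_B}f).
\]
\end{corollary}

\begin{proof}
After dividing by $e^{P_B}$, we may assume that $P_B=0$. Let $A$ consist of the exponents outside $B$. Then $(A,B)$ is $T$-separated. Some circle with centre $0$ and radius in $[1/2,1]$ has distance at least $1/(4(\#X+1))$ from $X$. After replacing $T$ by $T^C$, all points of this circle are $T$-regular. At these points, combine Proposition~\ref{prop:separation} with Lemma~\ref{lem:upper} for $r=1/(2T)$. The factors $\Pi$ cancel, and the maximum principle finishes the proof.
\end{proof}

\section{Growth and zeros on discs}\label{sec:growth}

In this section we show that a sum with small exponents grows no faster than a polynomial of degree $Cn^2$, however close together the exponents are.

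\subsection{Small exponents}
A cluster may lose only one term at each of $n$ different scales. Paying the factor $T^{Cn^2}$ at every scale would lead to a cubic bound. The two cases in the next proof ensure that we pay it only when the length at least halves.

\begin{proposition}\label{prop:small}
There is a constant $C_0$, depending only on $d$, such that the following holds. Let $K\geq4$ and $R:=2K^2$. Let $f$ be a nonzero sum of length $n\leq K$ whose exponents satisfy $\|P\|_R\leq1$. Then
\[
M_K(f)\leq K^{C_0n^2}M_1(f).
\]
\end{proposition}

\begin{proof}
We fix $K$ and use induction on $n$. Multiplying a function by $e^{\pm P}$ with $\|P\|_R\leq2$ changes a ratio $M_r/M_{r'}$ with $r,r'\leq R$ by a factor of at most $e^4\leq K^3$. This settles the case $n=1$.

Suppose that $f$ has exactly $n\geq2$ terms. Divide $f$ by one of its exponentials, so that $0$ is an exponent and all exponents satisfy $\|P\|_R\leq2$. Then replace $z$ by $sz$, with $s\geq1$ chosen so that $\max_P\|P\|_R=2$. Since $M_{Kr}/M_r$ is nondecreasing in $r$, it is enough to show that the new sum $f$ satisfies
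\begin{equation}\label{eq:goal}
M_{Kr}(f)\leq K^{C_0n^2-3}M_r(f)\qquad\text{for some }r\geq1.
\end{equation}

Put $T:=n(2KR)^d\leq K^{4d+1}$ and consider the $T$-clusters of $f$. Two exponents in the same cluster satisfy $\|P-Q\|_{2KR}\leq1$. In particular there are at least two clusters. For every cluster $B$ and every $0<r\leq2K$, the induction hypothesis applies to $F_B(rz)$. Hence
\begin{equation}\label{eq:induction}
M_{Kr}(f_B)\leq K^{C_0(\#B)^2+3}M_r(f_B)\qquad(0<r\leq2K).
\end{equation}
Corollary~\ref{cor:cluster} provides a constant $C_1$, independent of $C_0$, such that
\begin{equation}\label{eq:read}
M_{1/2}(f_B)\leq K^{C_1n^2}M_2(f).
\end{equation}
We take $C_0:=4C_1+14$.

Write $f=g+h$, where $h$ is the sum of the $f_B$ with $\#B\leq n/2$. Thus $g$ is either zero or a single $f_B$. For each cluster occurring in $h$, apply \eqref{eq:induction} with $r=2K$, with $r=2$, and with $r=1/2$, noting that $K/2\geq2$. Together with \eqref{eq:read}, this gives
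\[
M_R(h)\leq U:=K^{(3C_0/4+C_1)n^2+10}M_2(f).
\]

Suppose first that $M_{2K}(g)\leq2U$. Then $M_{2K}(f)\leq3U\leq K^{C_0n^2-3}M_2(f)$, because $(C_0/4-C_1)n^2\geq14$. So \eqref{eq:goal} holds with $r=2$.

Suppose now that $M_{2K}(g)>2U$. Then $M_{2K}(f)\geq M_{2K}(g)/2$ and $M_R(f)\leq2M_R(g)$. Since $g$ has at most $n-1$ terms, \eqref{eq:induction} gives
\[
\frac{M_R(f)}{M_{2K}(f)}\leq4K^{C_0(n-1)^2+3}\leq K^{C_0n^2-3}.
\]
So \eqref{eq:goal} holds with $r=2K$.
\end{proof}

From now on, we write $T_0:=n(256n^2)^d$.

\begin{corollary}\label{cor:doubling}
Let $f$ be a nonzero sum of length at most $n$, and let $B$ be a $T_0$-cluster of $f$. Then
\[
M_8(F_B)\leq e^{Cn^2}M_{1/2}(F_B).
\]
\end{corollary}

\begin{proof}
Let $K:=4n$. The exponents of $F_B$ satisfy $\|P\|_{16K^2}\leq1$, so Proposition~\ref{prop:small} applies to $F_B(8z)$. It gives $M_{8K}(F_B)\leq K^{C_0n^2}M_8(F_B)$. By convexity, the slope of $\log M_r(F_B)$ as a function of $\log r$ is at most $C_0n^2$ for $r\leq8$.
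\end{proof}

\subsection{Arbitrary exponents}

\begin{proposition}\label{prop:growth}
Let $\lambda\geq1$, and let $S$ be a set of at most $n$ exponents with $\|P\|\leq\lambda$ for all $P\in S$.
\begin{enumerate}
\item Every $f\in V_S$ satisfies $M_8(f)\leq e^{C\lambda}(2n)^{Cn^2}M_2(f)$.
\item Let $G=\sum_{P\in S}q_Pe^P$, where the $q_P$ are polynomials of degree at most $dn^2$. Then
\[
M_8(G)\leq\exp\bigl((2n)^C\lambda\bigr)M_2(G).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $f=\sum_Be^{P_B}F_B$, where $B$ runs over the $T_0$-clusters. On $D(0,8)$ we have $|P_B|\leq8^d\lambda$. Corollaries~\ref{cor:doubling} and~\ref{cor:cluster} give $M_8(F_B)\leq(2n)^{Cn^2}e^{C\lambda}M_2(f)$ for each $B$. Now sum over $B$.

\medskip
(b) Replace each $q_P(z)$ by $q_P((e^{\varepsilon z}-1)/\varepsilon)$. For small $\varepsilon>0$, the result is an exponential sum of length at most $n(dn^2+1)$ whose exponents have norm at most $2\lambda$. Apply (a) and let $\varepsilon\to0$.
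\end{proof}

The next lemma collects standard consequences of a growth bound.

\begin{lemma}\label{lem:standard}
Let $G\neq0$ be entire, with $M_8(G)\leq e^NM_2(G)$ for some $N\geq1$. Let $0<\varepsilon\leq1/2$.
\begin{enumerate}
\item The function $G$ has at most $CN$ zeros in $D(0,4)$. At every point of $D(0,2)$ at distance at least $\varepsilon$ from these zeros, we have $|G'/G|\leq CN/\varepsilon$.
\item We have $|G'/G|\leq CN/\varepsilon$ on $[-1,1]$ outside a set of measure at most $\varepsilon$.
\item We have $|G|\geq\varepsilon^{CN}M_8(G)$ on $[-1,1]$ outside a set of measure at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_k$ be the zeros in $D(0,4)$. The Blaschke factors $8(z-z_j)/(64-\bar z_jz)$ have modulus $1$ for $|z|=8$ and at most $6/7$ for $|z|\leq2$. So $M_2(G)\leq(6/7)^kM_8(G)$, and $k\leq CN$.

Write $G=pG_0$ with $p=\prod_j(z-z_j)$. We have $|p|\geq1$ for $|z|=8$ and $|p|\leq6^k$ on $D(0,2)$. Hence $u:=\log(M_8(G)/|G_0|)$ is a nonnegative harmonic function on $|z|<4$ that is at most $CN$ at some point of $D(0,2)$. By Harnack's inequality, $u\leq CN$ and $|\nabla u|\leq CN$ on $D(0,2)$. In other words, $|G_0|\geq e^{-CN}M_8(G)$ and $|G_0'/G_0|\leq CN$ there. Part (a) follows at once, and parts (b) and (c) follow from \eqref{eq:classical}.
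\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
We may assume that $D=D(0,1)$, that $P_j(0)=0$ for all $j$, and, after dividing by $e^{P_1}$, that $P_1=0$. By Cauchy's estimates, $\|P_j\|\leq d\osc_D(P_j-P_1)$. Now apply Proposition~\ref{prop:growth}(a) and Lemma~\ref{lem:standard}(a).
\end{proof}

\section{Lower bounds on the real line}\label{sec:real}

In this section we prove Theorem~\ref{thm:main}. Lemma~\ref{lem:upper} is no longer enough, since a term of high frequency is much larger on a disc than on its real diameter. Instead we bound $L_Af(x)$ by the single value $f(x)$. Following Nazarov~\cite{Nazarov}, we remove the extreme frequencies first and use a weak type estimate at each step. The cost is the product $\Pi$, which is what the Separation Criterion gains.

\begin{proposition}\label{prop:pointwise}
Let $f$ be a nonzero sum of length at most $n$, let $B$ be a $T_0$-cluster of $f$, and let $0<\delta\leq1/2$. Then
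\[
|f_B|\leq(n/\delta)^{Cn^2}|f|
\]
on $[-1,1]$ outside a set of measure at most $\delta/(2n)$.
\end{proposition}

\begin{proof}
Put $t:=n/\delta\geq2n$. We may assume that $P_B=0$. Order the exponents outside $B$ as $A=\{P_1,\dots,P_a\}$ with $\|P_1\|\geq\dots\geq\|P_a\|$. Then $(A,B)$ is $T_0$-separated. Write $\mu_i:=\mu(P_i)$ and $\mu_{a+1}:=1$. In the notation of Section~\ref{sec:separation}, let
\[
g_i:=L_{i0}f\qquad\text{and}\qquad G_i:=w_{i0}\,g_i\qquad(0\leq i\leq a).
\]
By \eqref{eq:LS}, the function $G_i$ is a nonzero combination of the exponentials $e^P$ with $P\in\{P_{i+1},\dots,P_a\}\cup B$, and its coefficients are polynomials of degree at most $dn^2$. All these exponents have norm at most $\mu_{i+1}$. So by Proposition~\ref{prop:growth}(b), Lemma~\ref{lem:standard} applies to $G_i$ with $N=t^C\mu_{i+1}$.

We remove two subsets from $[-1,1]$, each of measure at most $\delta/(4n)$. The first is the union over $0\leq i<a$ of the exceptional sets of Lemma~\ref{lem:standard}(b) for $G_i$, with $\varepsilon=\delta/(4n^2)$. The second is the $\eta$-neighbourhood of $X$ and of the zeros of $G_a$ in $D(0,4)$. There are at most $t^C$ such points, so we can take $\eta=t^{-C}\leq1/2$. Let $x$ be one of the remaining points.

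By \eqref{eq:frobenius}, for $0\leq i<a$ we have
\[
g_{i+1}=\left(\frac{G_i'}{G_i}-P_{i+1}'-\frac{w_{i+1,0}'}{w_{i+1,0}}\right)g_i.
\]
At $x$, each of the three terms in parentheses has modulus at most $t^C\mu_{i+1}$. Since $g_0=f$ and $g_a=L_Af$, we obtain
\begin{equation}\label{eq:chain}
|L_Af(x)|\leq t^{Cn}\,\Pi\,|f(x)|.
\end{equation}

By Lemma~\ref{lem:standard}(a), the logarithmic derivative of $L_Af=G_a/w_{a0}$ has modulus at most $t^C$ on $D(x,\eta/2)$. So we can choose $T=t^C\geq\max(T_0,1/\eta)$ large enough that
\[
\max_{D(x,1/(4T))}|L_Af|\leq e\,|L_Af(x)|.
\]
The pair $(A,B)$ is $T$-separated and the point $x$ is $T$-regular. The Separation Criterion and \eqref{eq:chain} now give $|f_B(x)|\leq t^{Cn^2}|f(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f\neq0$ and, after an affine change of variable, that $I=[-1,1]$. Normalize the exponents as in the Preliminaries, and define
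\[
\env:=\sum_BM_1(F_B)\,|e^{P_B}|,
\]
where $B$ runs over the $T_0$-clusters of $f$. Then (a) holds.

Let $B$ be one of these clusters. By Corollary~\ref{cor:doubling} and Lemma~\ref{lem:standard}(c), we have $|F_B|\geq(\delta/n)^{Cn^2}M_1(F_B)$ on $I$ outside a set of measure at most $\delta/(2n)$. With Proposition~\ref{prop:pointwise}, this shows that
\[
M_1(F_B)\,|e^{P_B}|\leq(n/\delta)^{Cn^2}|f|
\]
on $I$ outside a set of measure at most $\delta/n$. Summing over the at most $n$ clusters proves (b).

If $\osc_I(P_j-P_k)\geq1$ for all $j\neq k$, then the normalized exponents satisfy $\|P_j-P_k\|\geq1/2$. So every cluster has one element, every $F_B$ is constant, and $\env=\sum_j|c_je^{P_j}|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:remez}]
First let $m=1$. Apply Theorem~\ref{thm:main} with $I=K$ and $\delta=|E|/(2|K|)$. Some $x\in E$ lies outside the exceptional set, and so
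\[
\sup_K|f|\leq\sup_K\env\leq e^H\env(x)\leq e^H(n/\delta)^{Cn^2}|f(x)|.
\]

For general $m$ we use the reduction of Brudnyi and Ganzburg~\cite{BG}. Let $|f|$ attain its maximum over $K$ at $x_0$. Let $K_\theta$ and $E_\theta$ be the intersections of $K$ and $E$ with the ray from $x_0$ in direction $\theta$. In polar coordinates,
\[
|K|=\frac1m\int|K_\theta|^m\,d\theta\qquad\text{and}\qquad|E|\leq\int|K_\theta|^{m-1}|E_\theta|\,d\theta.
\]
Hence some $\theta$ satisfies $|K_\theta|>0$ and $|E_\theta|/|K_\theta|\geq|E|/(m|K|)$. Apply the case $m=1$ on the segment $K_\theta$.
\end{proof}

\section{Examples and open questions}\label{sec:examples}

We now return to Example~\ref{ex:theta}. It is a truncation of Jacobi's transformation formula for the theta function. A related quadratic saving, in which two families of about $\sqrt N$ terms cancel exactly in degree $N$, is known from sums of powers of linear forms over roots of unity~\cite{KPG,NS}.

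\begin{lemma}\label{lem:theta}
Let $N\geq1$.
\begin{enumerate}
\item We have $|f_N(x)|\leq4e^{-\pi N^2/4}$ for real $x$ with $|x|\leq N/2$.
\item We have $|f_N(3N)|\geq1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Poisson summation gives $\sum_{k\in\ZZ}e^{-\pi k^2}e^{2\pi\ii kx}=\sum_{k\in\ZZ}e^{-\pi(x-k)^2}$. Therefore
\begin{equation}\label{eq:tail}
f_N(x)=\sum_{|k|>N}\left(e^{-\pi(x-k)^2}-e^{-\pi k^2}e^{2\pi\ii kx}\right).
\end{equation}
For $|x|\leq N/2$ and $|k|>N$ we have $|x-k|\geq|k|/2$. So $|f_N(x)|\leq4\sum_{k>N}e^{-\pi k^2/4}\leq4e^{-\pi N^2/4}$.

\medskip
(b) At the integer $x=3N$, the first $2N+1$ terms add up to $\sum_{|k|\leq N}e^{-\pi k^2}\geq1$. The others contribute at most $\sum_{j\geq2N}e^{-\pi j^2}<1/2$ in modulus.
\end{proof}

For $N=5$ and $|x|\leq1$, the largest term of \eqref{eq:tail} is at most $e^{-25\pi}<8\cdot10^{-35}$, and the rest add up to less than $10^{-48}$. This is the bound stated in Example~\ref{ex:theta}.

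\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $f=f_N$, $n=4N+2$ and $I=[0,3N]$. The difference of two exponents is either linear with slope at least $2\pi$ in modulus, or quadratic with leading coefficient $\pm\pi$. In both cases its oscillation on $I$ is at least $1$.

Let $\env=\sum_jb_j|e^{P_j}|$, with $b_j\geq0$, be any majorant of $|f_N|$ on $I$. Each $|e^{P_j(x)}|$ is either constant or a multiple of $e^{-\pi(x-k)^2}$ with $|k|\leq N$. For $x\in[0,N/2]$ we have $|x-k|\leq3N/2\leq|3N-k|$. So $\env(x)\geq\env(3N)\geq1/2$ by Lemma~\ref{lem:theta}(b). By Lemma~\ref{lem:theta}(a),
\[
|f_N|\leq8e^{-\pi(n-2)^2/64}\,\env\qquad\text{on }[0,N/2].
\]
This interval has measure $|I|/6>|I|/7$.
\end{proof}

\begin{remark}
The jump happens between degrees one and two. Suppose that $d=1$ and that $\osc_I(P_j-P_k)\geq1$ for all $j\neq k$. In the proof of Proposition~\ref{prop:pointwise} we then have $B=\{0\}$ and $L_Af=f_B\prod_i(-P_i')$. So the Separation Criterion holds with $T^{Cn}$ in place of $T^{Cn^2}$, and the same proof gives Theorem~\ref{thm:main} with the factor $(\delta/n)^{Cn}$.
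\end{remark}

\begin{example}
Let $F(x)=\sum_{j=1}^nc_je^{\ii\xi_j\cdot x}$ with arbitrary frequencies $\xi_j\in\RR^m$. Let $\gamma\colon\RR\to\RR^m$ be a polynomial curve of degree at most $d$ on which $F$ does not vanish identically. For $f=F\circ\gamma$, the majorant $\env$ of Theorem~\ref{thm:main} is a constant on each interval $I$. Integrating the bound (b) over $\delta$ shows that
\[
\frac1{|I|}\int_I\bigl|\log|f|-\log\env\bigr|\leq Cn^2\log(2n).
\]
So $\log|F\circ\gamma|$ has bounded mean oscillation on $\RR$, uniformly in the coefficients, the frequencies and the curve.
\end{example}

Two gaps remain. First, for fixed $\delta$, Theorems~\ref{thm:main} and~\ref{thm:sharp} place the logarithm of the worst cancellation between $cn^2$ and $Cn^2\log(2n)$, and we do not know whether the factor $\log(2n)$ is needed. Second, the example $f_N$ uses exponents with large real parts, and its exponents have oscillation of order $n^2$ on $I$. So it does not show that the quadratic dependence is needed in Corollary~\ref{cor:remez} or in Theorem~\ref{thm:zeros}.

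\begin{question}
For real polynomial phases of fixed degree, does Corollary~\ref{cor:remez} hold with an exponent that is linear in $n$?
\end{question}

Letting $E$ shrink to a point, a positive answer would imply that a sum of $n$ chirps vanishes to order $O(n)$ at every real point. The Wronskian gives only $O(n^2)$.

\end{document}
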